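\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{fact}{Fact}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[On the irreducibility of the triple locus]
{On the irreducibility of the triple locus of a general projection
in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruson and Peskine conjectured that the $k$-tuple locus of the projection of a
smooth variety $X\subset\p^r$ of codimension $c$ from a general point is
irreducible as soon as $(k+1)(c-1)<r-1$. For the double locus this is a theorem
of Lopez and Ran. We prove the conjecture for the triple locus, in every
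codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\p^r$ be a smooth irreducible complex projective variety of
dimension $n$ and codimension $c\geq2$, and project it to $\p^{r-1}$ from a
general point $Q$. The \emph{$k$-tuple locus} $X_k\subset\p^{r-1}$ is the set of
points whose fibre has length at least $k$. It parametrises the $k$-secant lines
through $Q$.

The local structure of these loci was determined by Gruson and Peskine
\cite{gp}: $X_k$ is empty or has pure dimension $r-1-k(c-1)$, and its
normalisation is smooth. Their irreducibility is a global question. For a
surface in $\p^4$, Franchetta \cite{fr} showed that the double curve splits only
for the projected Veronese surface. In general the following is expected
\cite[\S5]{gp}:

\begin{conj}[Gruson--Peskine]\label{conj}
If $(k+1)(c-1)<r-1$, then $X_k$ is empty or irreducible.
\end{conj}

The case $k=2$ is due to Lopez and Ran \cite{lr}, who deduced from it a new
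proof of Zak's theorem on linear normality. As far as we know, no other value of
$k$ has been settled in arbitrary codimension. Here we settle $k=3$, where the
inequality reads $n>3(c-1)$:

\begin{thm}\label{thm:main}
If $n>3(c-1)$, then the triple locus $X_3$ is empty or irreducible. More
precisely, the variety of ordered triples of points of $X$ aligned with $Q$ is
empty or irreducible.
\end{thm}

The triples are understood scheme-theoretically, as in Section \ref{sec:inf}.
In particular the preimage of $X_3$ in $X$ is also empty or irreducible. The
inequality has to be strict, because the Palatini scroll in $\p^5$ has a
reducible triple curve (see \cite{dms}). Letting the points collide, we get:

\begin{cor}\label{cor:main}
Assume $n>3(c-1)$ and $X_3\neq\emptyset$. Then the lines through $Q$ whose
intersection with $X$ contains a divisor of the form $2x+x'$ form an irreducible
family. If $n>2c$, the same holds for divisors of the form $3x$.
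\end{cor}

The proof begins as in \cite{lr}. The components of $X_3$ define a finite cover
of $\p^r$, and its branch divisor $B$ is swept out by obstructed multisecant
lines. For secant lines the tangent hyperplane to $B$ is constant along each
line, and Zak's theorem on tangencies concludes. For trisecant lines it moves in
a pencil, and that theorem no longer applies. We regard the pencils as a section
of $N_X^*(2)$ over a variety of dimension at least $c$, and we extend it along
secant lines by quadratic interpolation. (Interpolation along multisecant lines
is used in \cite{dms} to study quadratic normality.) A variety of that dimension
meets every tangent space of $X$. This forces the extension to vanish on
trisecant lines, which is impossible if they fill up $\p^r$.

Section \ref{sec:inf} contains the deformation theory, Section \ref{sec:tan}
the facts on tangent spaces that we need, and Section \ref{sec:proof} the proof
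of Theorem \ref{thm:main}.

\section{An infinitesimal point of view}\label{sec:inf}

Write $\p^r=\p(V)$. A hat denotes an affine cone or a representative vector,
$T_x\subset\p^r$ is the tangent space to $X$ at $x$, and $N$ is the normal
bundle. Thus $N^*(1)\subset V^*\otimes\OO_X$ has fibres $\hat T_x^\perp$. For
$\mu\in\hat T_x^\perp$ we denote by $\II_\mu$ the corresponding second
fundamental form, a symmetric form on $\hat T_x$ with $\hat x$ in its kernel. We
shall use repeatedly \emph{Zak's theorem} \cite[I.1.8]{zak}: if $X$ is
non-degenerate, a hyperplane is tangent to $X$ along a set of dimension at most
$c-1$.

Let $H_k$ be the ordered aligned Hilbert scheme. Its points are the
$\xi=(L;x_1,\dots,x_k)$, with $L$ a line and $x_i\in L$, such that the divisor
$D=x_1+\dots+x_k$ of $L$ is a subscheme of $X$. It is locally defined by $kc$
equations in the smooth variety of $k$-pointed lines, which has dimension
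$2r-2+k$. Let $I_k=\{(\xi,q):q\in L\}$ be the universal line, let
$\theta_k\colon I_k\to\p^r$ be the evaluation, and put
\[
M_k(q)=\theta_k^{-1}(q),\qquad p_k=r-1-k(c-1).
\]
If $q\notin X$, the maps $x_i\colon M_k(q)\to X$ are finite. A component of
$H_k$ is \emph{dominant} if its lines fill up $\p^r$.

By the Aligned Ordered Hilbert Scheme Theorem of \cite{gp}, for general $Q$ the
scheme $M_k(Q)$ is empty or smooth of pure dimension $p_k$. Moreover, a
subscheme of $M_k(Q)$ defined by $j$ independent equalities $x_i=x_{i'}$ is
empty or smooth of pure dimension $p_k-j$.

We say that a homogeneous polynomial map $\lambda\colon\hat L\to V^*$ is
\emph{conormal along $D$} if its restriction to the scheme $D$ takes values in
the subbundle $N^*(1)|_D$. Define
\[
R(\xi)=\{\lambda\colon\hat L\to\hat L^\perp\text{ of degree $k-2$,
conormal along }D\},
\]
and call $\xi$ \emph{free} if $R(\xi)=0$. We parametrise $L$ by
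$\ell(t)=a+tb$, with $x_i=[\ell(t_i)]$, and write $D(t)=\prod(t-t_i)$.

For $k=3$, let $E_i(\xi)$ be the space of constant $\mu\in V^*$ which are
conormal along $D-x_i$. Such a $\mu$ vanishes on a subscheme of length two of
$L$, hence on $L$. Therefore
\begin{equation}\label{eq:E}
(t-t_i)E_i(\xi)\subset R(\xi).
\end{equation}

\begin{lem}\label{lem:first}
\begin{enumerate}
\item[(i)] Let $q\in L\setminus D$. Then $\xi$ is free if and only if $M_k(q)$
is smooth of dimension $p_k$ at $\xi$. In this case $\theta_k$ is smooth at
$(\xi,q)$ and $H_k$ is smooth at $\xi$.
\item[(ii)] Let $\xi$ be a general member of an irreducible subvariety of $H_k$
whose lines sweep out a hypersurface $\{G=0\}$. Then every $\lambda\in R(\xi)$
satisfies $\lambda\wedge dG=0$ along $L$.
\item[(iii)] The fibre of $x_1\colon H_3\to X$ has dimension at most
$n-c+1+\dim E_1(\xi)$ at $\xi$, and it is smooth there if $E_1(\xi)=0$. If
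$D=3x_1$, the locus $x_1=x_2=x_3$ in this fibre has dimension at most
$n-c-1+\dim E_1(\xi)$ at $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=(g_1,\dots,g_c)$ be equations of $\hat X$ near the points $\ell(t_i)$,
and write $g(\ell(t))=D(t)\sigma(t)$. A first order deformation is given by a
polynomial $\zeta=\delta\ell$ of degree at most one and by scalars $\delta t_i$.
It is tangent to $H_k$ if and only if
\begin{equation}\label{eq:lin}
dg_{\ell(t)}(\zeta(t))+\sigma(t)\sum_i\delta t_i\frac{D(t)}{t-t_i}\equiv0
\pmod{D}.
\end{equation}
The polynomials conormal along $D$ are the $\lambda\equiv\alpha\cdot
dg_{\ell(t)}$ with $\alpha\in(\C[t]/D)^c$. Put $\eta=\alpha\cdot\sigma$.
Differentiating $g(\ell)=D\sigma$ gives $\langle\lambda,b\rangle\equiv D'\eta$.
If $\deg\lambda\leq k-2$, then $\langle\lambda,\ell\rangle$ is divisible by $D$
and has smaller degree, so it is zero. Hence such a $\lambda$ lies in $R(\xi)$
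exactly when $D'\eta\equiv0$, that is, when $\eta(t_i)=0$ for all $i$.

(i) Take $q=[b]$. The deformations fixing $q$ have $\zeta=w$ constant. Every
linear form on $(\C[t]/D)^c$ is given by the sum of the residues of
$\alpha\cdot(\ )\,dt/D$, for a unique $\alpha$. It kills the left hand side of
\eqref{eq:lin} for all $w$ and all $\delta t_i$ if and only if $\lambda$,
reduced modulo $D$, has no term in $t^{k-1}$, and all $\eta(t_i)$ vanish. So
$R(\xi)$ is the space of relations among the differentials of the $kc$ equations
of $M_k(q)$, and (i) follows.

(ii) Let $\lambda\in R(\xi)$ and multiply \eqref{eq:lin} by $\alpha$. We get
$\langle\lambda,\zeta\rangle\equiv0$, hence $\langle\lambda,\zeta\rangle=0$ for
degree reasons. By generic smoothness, the tangent space to the hypersurface at
a general point of $L$ is spanned by $\hat L$ and by values of such $\zeta$.

(iii) The deformations fixing $x_1$ have $\zeta=(t-t_1)w$ and $\delta t_1=0$.
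Dividing \eqref{eq:lin} by $t-t_1$ we obtain $2c$ linear equations on a space of
dimension $r+1$. As in (i), the relations among them inject into $E_1(\xi)$.
Finally, the lines with $D=3x_1$ correspond to the directions $v\in\p^{n-1}$
with $\II(v,v)=0$, and for them $E_1(\xi)=\{\mu:\II_\mu(v,\cdot)=0\}$. This
gives the last bound.
\end{proof}

The next lemma is the reduction used by Lopez and Ran.

\begin{lem}\label{lem:branch}
Suppose that $H_k$ has a unique dominant component $\HH$ and that $M_k(Q)$ is
disconnected for general $Q$. Then there is an irreducible $Y\subset\HH$ of
codimension one, whose general member is not free and whose lines sweep out a
hypersurface.
\end{lem}

\begin{proof}
Let $\tilde I$ be the universal line over the normalisation $\tilde\HH$ of
$\HH$, and let $\tilde I\to T\to\p^r$ be the Stein factorisation. The variety
$T$ is normal and irreducible, of degree greater than one over $\p^r$. By purity
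it is ramified along a prime divisor. The preimage of this divisor contains a
prime divisor $\mathcal Y\subset\tilde I$ dominating it. At a general point of
$\mathcal Y$ the map to $\p^r$ is not smooth, so the line is not free by Lemma
\ref{lem:first}(i). The general member of $\HH$ is free, so $\mathcal Y$ does
not dominate $\tilde\HH$. It is therefore the universal line over a divisor of
$\tilde\HH$, whose image in $\HH$ is the required $Y$.
\end{proof}

For the double locus nothing more is needed.

\begin{fact}[\cite{lr}]
If $n>2(c-1)$, then $M_2(Q)$ is empty or irreducible.
\end{fact}

\begin{proof}
We may assume $X$ non-degenerate. The scheme $H_2$ is the blow-up of $X\times X$
along the diagonal, so it is irreducible. If $M_2(Q)$ is disconnected, take $Y$
as in Lemma \ref{lem:branch} and a general point $z$ of the hypersurface $B$
that it sweeps out. The elements of $R(\xi)$ are now constant. By Lemma
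\ref{lem:first}(ii), the hyperplane $T_zB$ is tangent to $X$ at $x_1$ for all
$\xi\in Y$ through $z$. These points fill a set of dimension $n-c+1\geq c$,
against Zak's theorem.
\end{proof}

\section{Tangent spaces in small codimension}\label{sec:tan}

From now on \emph{we assume $n\geq3c-2$ and $M_3(Q)\neq\emptyset$ for general
$Q$}. Then $X$ is non-degenerate, and
\[
p:=p_3=n-2c+2\geq c.
\]
By the theorems of Barth and Larsen \cite{barth,larsen} we have
$\pi_i(\p^r,X)=0$ for $i\leq n-c+1$. Hence $H^{2j}(X,\Z)=\Z h^j$ for
$j\leq c-1$, where $h$ is the hyperplane class. Since $c_c(N)=(\deg X)h^c$,
every Chern class of $N$ is an integral multiple of a power of $h$. Write
\[
c_1(N(-1))=\nu h,\qquad\text{so that}\qquad -K_X=(n+1-\nu)h.
\]

\begin{lem}\label{lem:nu}
We have $\nu\geq c+2$.
\end{lem}

\begin{proof}
Identify $\p^r\setminus\{Q\}$ with the total space of $\OO_{\p^{r-1}}(1)$. A
component $A$ of $M_3(Q)$ then lies in the total space of $\OO(1)^{\oplus3}$,
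with fibre coordinates $t_1,t_2,t_3$. It is finite over $\p^{r-1}$, and
$x_i^*\OO_X(1)=\OO_A(1)$. As $A$ is smooth of the expected dimension, its normal
bundle has fibres $H^0(D,N|_D)$. The flag $x_1\subset x_1+x_2\subset D$ filters
this bundle with quotients
\begin{equation}\label{eq:filt}
x_1^*N,\qquad x_2^*N(-1),\qquad x_3^*N(-2)
\end{equation}
(compare \cite{kl}). Thus $K_A=(3\nu-r-3)h$.

Each diagonal $t_i=t_j$ is a smooth ample divisor of $A$. So every transposition
has fixed points on $A$, and the symmetric group $S_3$ preserves $A$. The action
is generically free, so $e=\deg A$ is a multiple of $6$. A general linear space
of codimension $p-1$ in $\p^{r-1}$ cuts on $A$ a smooth irreducible curve, of
genus $g$ say. On it each transposition has $e$ fixed points, and no point is
fixed by the whole group. Adjunction and Hurwitz's formula give
\[
(3\nu-3c-2)e=2g-2\geq-12+3e\geq e.
\]
Hence $\nu\geq c+1$, and equality forces $e=6$.

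Suppose $e=6$. Then $A/S_3$ maps isomorphically onto a linear space
$\p^p\subset\p^{r-1}$, and the elementary symmetric functions of the $t_i$ are
forms of degrees $1,2,3$ on it. So $A$ is a complete intersection, with normal
bundle $\OO(1)^{\oplus(3c-3)}\oplus\OO(1)\oplus\OO(2)\oplus\OO(3)$. Comparing
with \eqref{eq:filt}, and using $p\geq c$, we obtain
\begin{equation}\label{eq:ch}
\ch N(-1)\equiv \exp(2h)+\frac{3(c-1)}{1+\exp(-h)+\exp(-2h)}\pmod{h^{c+1}}.
\end{equation}

We exclude this by a Schwarzenberger type condition. By Larsen's theorem, the
inclusion of a linear $\p^{c-1}$ in $\p^r$ is homotopic to a continuous map into
$X$. Pull back $N(-1)$ by this map. The Chern character identifies the
topological $K$-ring of $\p^{c-1}$ with $\Z[y]/(y^c)$, where $y=1-\exp(-h)$.
So \eqref{eq:ch} gives
\[
\frac{c-1}{1-y+y^2/3}\in\Z[y]/(y^c).
\]
The coefficient of $y^{2j}$ in $(1-y+y^2/3)^{-1}$ is
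$\sum_{i\leq j}\binom{2j-i}{i}(-1/3)^i$, which has $3$-adic valuation $-j$.
Therefore $3^{\lfloor(c-1)/2\rfloor}$ divides $c-1$, and $c=2$ or $c=4$.

The diagonal $x_3=x_1$ of $M_3(Q)$ is the zero scheme of a section of
$x_1^*N(-2)$ on $M_2(Q)$, and it is non-empty of codimension $c$ there. Hence
$c_c(N(-2))$ is a \emph{positive integral} multiple of $h^c$. But
\eqref{eq:ch} gives
\[
\ch N(-2)\equiv\exp(h)+(c-1)\Bigl(1-\frac{h^2}{3}+\frac{h^4}{12}-\cdots\Bigr).
\]
So $c_2(N(-2))=h^2/3$ if $c=2$, and $c_4(N(-2))=-h^4$ if $c=4$. Both are
impossible.
\end{proof}

Let $\mathcal C=\{(x,\mu):\mu\in\p(\hat T_x^\perp)\}$ be the conormal variety,
of dimension $r-1$. The following bound adapts Ein's self-duality argument for
varieties with small dual \cite{ein}.

\begin{lem}\label{lem:kernel}
Let $\mathcal S\subset\mathcal C$ be an irreducible subvariety of codimension
$\tau$ dominating $X$, and let $S$ be its image in $\p(V^*)$. Let
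$(x,\mu)\in\mathcal S$ be general, and let $\Lambda\subset\p^r$ be the
annihilator of $U=\hat T_\mu S$. Then
\[
\p(\ker\II_\mu)=\Lambda\cap T_x,\qquad\dim(\Lambda\cap T_x)\leq n-2c+\tau.
\]
\end{lem}

\begin{proof}
A tangent vector $(\delta x,\delta\mu)$ to $\mathcal C$ satisfies
\begin{equation}\label{eq:II}
\delta\mu|_{\hat T_x}=-\II_\mu(\delta x,\cdot).
\end{equation}
At a general point, $\mathcal S$ is submersive over both $X$ and $S$. So the
image of $\II_\mu$ is $U|_{\hat T_x}$, which is the first assertion.

Let $s$ be the dimension of the general fibre of $\mathcal S\to S$. Then
$\dim\Lambda=s+\tau$, and $s\leq c-1\leq n-2c+1$ by Zak's theorem. Thus the
inequality can only fail if $\Lambda\subset T_x$, $s=c-1$ and $n=3c-2$. Assume
this.

Take a resolution of $\mathcal S$ and a smooth complete curve $C$ in its fibre
over $\mu$, passing through the general point $(x,\mu)$. By continuity,
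$\hat\Lambda\subset\ker\II_\mu\subset\hat T$ at every point of $C$. So $\II_\mu$
induces a map $\mathcal G\to\mathcal G^*(-1)$, where
$\mathcal G=\hat T|_C/\hat\Lambda$ is a subbundle of $U^*\otimes\OO_C$ of rank
$n-s-\tau$. The resolution is smooth over $S$ along $C$, since $\mu$ is general.
Hence at \emph{every} point of $C$ each $\delta\mu\in U$ lifts to a tangent
vector, and \eqref{eq:II} shows that $\mathcal G\to\mathcal G^*(-1)$ is
surjective. It is then an isomorphism. As $c_1(\mathcal G)=-\nu h$, we get
$2\nu=n-s-\tau\leq2c-1$. This contradicts Lemma \ref{lem:nu}.
\end{proof}

We draw two consequences.

\begin{lem}\label{lem:irr}
For general $x\in X$, the intersection $X\cap T_x$ is irreducible. The scheme
$H_3$ has a unique dominant component $\HH$. For general $x$, it contains
$(\langle\gamma,x\rangle;\gamma,x,x)$ for every $\gamma\in X\cap T_x$ different
from $x$.
\end{lem}

\begin{proof}
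The scheme $X\cap T_x$ is cut out on $X$ by $c<n$ linear forms, so it is
connected \cite{fh}. It is smooth of dimension $n-c$ away from the set
$\Sigma_x$ of those $\gamma$ for which some hyperplane $\mu$ is tangent at both
$x$ and $\gamma$. If $\dim\Sigma_x\leq n-c-2$, then $X\cap T_x$ is normal by
Serre's criterion, hence irreducible.

Otherwise there is an irreducible closed family of such triples
$(x,\mu,\gamma)$ in which, for general $x$, the points $\gamma$ fill a set of
dimension at least $n-c-1$. Let $\mathcal S\subset\mathcal C$ be the variety of
the pairs $(x,\mu)$. Its fibre over $x$ has dimension $c-1-\tau$, so for general
$(x,\mu)$ the points $\gamma$ fill a set of dimension at least $n-2c+\tau$.
Differentiating $\mu(\hat\gamma)=0$, and using that $\mu$ is tangent at
$\gamma$, we find $\gamma\in\Lambda$. By Lemma \ref{lem:kernel} these points
fill the whole linear space $\Lambda\cap T_x$, which contains $x$.

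So the lines of $X$ through $x$ sweep out a cone of dimension at least $n-c-1$.
But the lines through a general point are free rational curves, and they form a
family of dimension $-K_X\cdot L-2=n-1-\nu$ \cite[II.3]{ko}. The cone has
therefore dimension at most $n-\nu\leq n-c-2$, a contradiction.

It follows that the locus $x_2=x_3\neq x_1$ in $H_3$ has a unique component
$\mathcal T$ dominating $X$ through $x_2$. Let $\HH$ be any dominant component
of $H_3$. It contains a component of $M_3(Q)$, on which the diagonal $x_2=x_3$
is a non-empty divisor and the small diagonal has codimension two. So $\HH$
contains a free point $\xi$ with $x_2=x_3\neq x_1$. By \eqref{eq:E} we have
$\hat T_{x_1}+\hat T_{x_2}=V$, so that locus is smooth over $X$ at $\xi$, and
$\xi\in\mathcal T$. As $H_3$ is smooth at $\xi$, the component $\HH$ contains
$\mathcal T$, and it is the only component of $H_3$ which does. This proves the
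remaining assertions.
\end{proof}

\begin{lem}\label{lem:excess}
Let $W\subsetneq X$ be an irreducible subvariety of codimension $u$. Let
$\mathcal W\subset\{(\gamma,x)\in W\times X:\gamma\in T_x\}$ be an irreducible
subvariety which surjects onto $W$ and onto $X$. If
$\dim\mathcal W\geq2n-c-u+m$ with $m\geq1$, then $u>2m$.
\end{lem}

\begin{proof}
Let $(\gamma,x)\in\mathcal W$ be general. The fibre of $\mathcal W$ over $x$
lies in $W\cap T_x$ and has dimension at least $n-c-u+m$. Hence
$\hat T_\gamma W+\hat T_x$ has codimension at least $m$ in $V$. Let $\mu$ vanish
on this sum. Every $\delta x$ lifts to a tangent vector
$(\delta\gamma,\delta x)$ of $\mathcal W$, and
$\II_\mu(\delta x,\hat\gamma)=\mu(\delta\gamma)=0$. So
$\hat\gamma\in\ker\II_\mu$.

Suppose $u\leq2m$. The triples $(x,\mu,\gamma)$ just described form an
irreducible family, whose fibre over $x$ has dimension at least
$(n-c-u+m)+(m-1)\geq n-c-1$. As in the previous proof, for general $(x,\mu)$ the
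points $\gamma$ fill a set of dimension at least $n-2c+\tau$. By Lemma
\ref{lem:kernel} this set is dense in $\p(\ker\II_\mu)$, which contains $x$.
Then the general point $x$ lies in $W$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We shall use twice the following remark.
\begin{itemize}
\item[$(\ast)$] Let $\varphi\colon Z\to Z'$ be a surjective morphism of
irreducible projective varieties, and let $f$ be a section of the pull-back of a
line bundle on $Z'$. If the zero set of $f$ dominates $Z'$, then $f=0$.
\end{itemize}
Indeed $f$ descends to the Stein factorisation, which is irreducible and finite
over $Z'$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the assumptions of Section \ref{sec:tan}. Since $M_3(Q)$ is smooth, we
must show that it is connected. Suppose it is not. We reach a contradiction in
six steps.

\smallskip
\textbf{Step 1:} \emph{Set up.} By Lemmas \ref{lem:irr} and \ref{lem:branch},
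there is an irreducible $Y\subset\HH$ of dimension $2n-c$, whose general member
is not free and whose lines sweep out a hypersurface $B=\{G=0\}$. For general
$z\in B$, the members of $Y$ through $z$ form a variety $Y_z$ of pure dimension
$p\geq c$. The maps $x_i\colon Y_z\to X$ are finite.

Call an irreducible subvariety $Y'\subset Y$ \emph{sweeping} if its lines still
sweep out $B$, and let $\xi$ be its general member. By \eqref{eq:E} and Lemma
\ref{lem:first}(ii),
\begin{equation}\label{eq:Ebound}
E_i(\xi)\subset\C\,dG(\hat z)\quad\text{for general }z\in L.
\end{equation}
For $Y'=Y$ we even have $E_i(\xi)=0$. Otherwise $T_zB$ would be tangent to $X$
along a set of dimension $p\geq c$, against Zak's theorem.

Consequently, for general $\xi\in Y$, a non-zero $\lambda\in R(\xi)$ vanishes at
no point of $L$. For if it did, it would be a linear form times a constant
$\mu$, and $\mu$ would belong to some $E_i(\xi)$. By Lemma
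\ref{lem:first}(ii) it follows that $\dim R(\xi)=1$.

\smallskip
\textbf{Step 2:} \emph{One of the maps $x_i\colon Y\to X$ is surjective.}
Suppose first that the general $D$ is not reduced, say $x_1=x_2$. If
$x_3\neq x_1$, then $E_2(\xi)=0$ says that $X$ and $T_{x_1}$ meet transversally
at $x_3$. So the fibre of $x_1\colon Y\to X$ through $\xi$ has dimension at most
$n-c$. If $x_3=x_1$, the same bound follows from Lemma \ref{lem:first}(iii). In
both cases $x_1$ is surjective.

Now let the general $D$ be reduced, and suppose that $W_1=x_1(Y)$ and
$W_2=x_2(Y)$ are proper subvarieties of $W_3:=X$. The tangent vectors to $Y$ at
$\xi$ satisfy
\[
\zeta(t_i)+\delta t_i\,b\in\hat T_{x_i}W_i\qquad(i=1,2,3).
\]
These are at least $3c+2$ linear conditions on a space of dimension $2r+1$,
while $\dim Y=2r-3c$. So they are dependent. That is, there are
$\mu_i\in(\hat T_{x_i}W_i+\hat L)^\perp$, not all zero, with
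$\sum\mu_i=\sum t_i\mu_i=0$. Then the $\mu_i$ are non-zero multiples of a single
$\mu$. For every tangent vector to $Y$, the linear polynomial $\mu(\zeta(t))$
vanishes at $t_1,t_2,t_3$, hence identically. So $\mu$ is the hyperplane $T_zB$
for general $z\in L$. It is tangent to $X$ at $x_3$, again contradicting Zak's
theorem.

After renumbering we assume that $x_1\colon Y\to X$ is surjective.

\smallskip
\textbf{Step 3:} \emph{A section of $N^*(2)$.} Fix a general $z\in B$. Let
$\Gamma$ be the normalisation of any component of $Y_z$, and let
$\gamma\colon\Gamma\to X$ be induced by $x_1$. Parametrise the lines through $z$
as $\hat z+tv$, with $v$ in a fixed complement of $\hat z$. Thus $v$ is the
tautological vector on the total space of $\OO_\Gamma(-1)$, which is a normal
variety.

By Step 1 and Lemma \ref{lem:first}(ii), over the function field of this variety
$R(\xi)$ is generated by a nowhere vanishing
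$\lambda(t)=dG(\hat z)+t\lambda_1$, and
\[
dG(\hat z+tv)=\kappa(t)\lambda(t)
\]
for a polynomial $\kappa$ with $\kappa(0)=1$. The left hand side has regular
coefficients. Gauss's lemma, applied to each divisorial valuation, shows that
$\lambda_1$ has no poles. So $\lambda_1\in V^*\otimes H^0(\OO_\Gamma(1))$. By
continuity, $\lambda$ gives a non-zero element of $R(\xi)$ at \emph{every} point
of $\Gamma$.

Evaluating the linear map $\lambda$ at $\hat x_1$ we get a section
\[
\omega\in H^0(\Gamma,\gamma^*N^*(2)).
\]
It is not identically zero, by Step 1.

\smallskip
\textbf{Step 4:} \emph{Interpolation along secant lines.} On the universal line
$\pi\colon I_2\to H_2$, the bundle $\theta_2^*\OO(2)(-x_1-x_2)$ has degree zero
on the fibres. So it equals $\pi^*\mathcal L$ for a line bundle $\mathcal L$.
Restricting the natural map $\theta_2^*\mathcal I_X(2)\to\pi^*\mathcal L$ to the
section $x_1$ gives $x_1^*N^*(2)\to\mathcal L$. We obtain a morphism
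\[
\pi^*x_1^*N^*(2)\longrightarrow\pi^*\mathcal L\longrightarrow\theta_2^*\OO(2).
\]
Form $\Gamma\times_XI_2$ by means of $\gamma$ and $x_1$. It is irreducible,
because $x_1\colon I_2\to X$ is smooth with irreducible fibres. Applying the
above morphism to $\omega$, we get
\[
f\in H^0(\Gamma\times_XI_2,\theta_2^*\OO(2)).
\]
By construction $f$ vanishes when $q=x_1$ or $q=x_2$. If $x_1\neq x_2$ and
$\hat q=\hat x_1+\hat x_2$, then
\begin{equation}\label{eq:f}
f=\langle\omega(\hat x_1),\hat x_2\rangle.
\end{equation}
In particular $f\neq0$, since $X$ is non-degenerate.

We claim that
\begin{equation}\label{eq:zero}
\dim\{\omega=0\}\leq c-2.
\end{equation}
For general $Q$, the class of $x_1(M_2(Q))$ in $X$ is a positive multiple of
$h^{c-1}$, by Barth's theorem. So it meets every subvariety of $X$ of dimension
$c-1$. If \eqref{eq:zero} failed, the zero set of $f$ would therefore dominate
$\p^r$, and $(\ast)$ would give $f=0$.

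\smallskip
\textbf{Step 5:} \emph{If $Y'\subset Y$ is sweeping of codimension $m\geq1$, and
$x_1(Y')$ has codimension $u$ in $X$, then $u\leq2m$.} The general fibre of
$x_1|_{Y'}$ has dimension $n-c+u-m$. Let $\xi\in Y'$ be general. Lemma
\ref{lem:first}(iii) and \eqref{eq:Ebound} give
\[
u\leq m+1+\dim E_1(\xi)\leq m+2.
\]
So it only remains to treat the case $m=1$ and $E_1(\xi)=\C\mu\neq0$.

In this case $\mu$ is conormal along the whole of $D$. Suppose it is not, and
let $z\in L$ be general. By Lemma \ref{lem:first}(ii), any element of $R(\xi)$
differs from a multiple of $(t-t_1)\mu$ by an element vanishing at $z$. The
latter is a linear form times a constant $\mu'$ which is conormal along $D$.
Since $\mu'\in E_1(\xi)=\C\mu$, we get $\mu'=0$. Thus $R(\xi)$ is generated by
$(t-t_1)\mu$, which vanishes at $x_1$. Then, on a component of $Y_z$, the
section $\omega$ vanishes along a divisor coming from $Y'$. This divisor has
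dimension $p-1\geq c-1$, against \eqref{eq:zero}.

We can now bound the fibre again. If $D=3x_1$, it has dimension at most $n-c$ by
Lemma \ref{lem:first}(iii). Otherwise $\mu$ is tangent to $X$ at $x_1$ and at
some $x_j\neq x_1$. For fixed $x_1$, the hyperplane $\mu$ moves in a $\p^{c-1}$,
and $x_j$ moves in the contact locus of $\mu$. By Zak's theorem the fibre has
dimension at most $2c-2\leq n-c$. In both cases $u\leq m$.

\smallskip
\textbf{Step 6:} \emph{Conclusion.} The free points with reduced $D$ form a
dense open subset of $\HH$. Choose a dense open $X^\circ\subset X$ over which
$x_1\colon\HH\to X$ is flat, and such that every component of every fibre over
$X^\circ$ contains such a point.

Let $\mathcal Y$ be the universal line over $Y$, and consider
\[
\{(\xi,z,x)\in\mathcal Y\times X:x_1(\xi)\in T_x\}.
\]
This set is locally defined by $c$ equations. It surjects onto $B\times X$,
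because $x_1(Y_z)$ has dimension $p\geq c$ and so meets every $T_x$. Let
$\mathcal K$ be a component which dominates $B\times X$. Then
$\dim\mathcal K\geq\dim\mathcal Y+n-c$.

The image $Y'$ of $\mathcal K$ in $Y$ is sweeping. Let $m$ be its codimension,
let $W=x_1(Y')$ have codimension $u$, and let $\mathcal W$ be the image of
$\mathcal K$ in $W\times X$. Now $\mathcal K$ dominates $W$, and it lies in the
fibre product over $W$ of $\mathcal W$ and of the universal line over $Y'$.
Therefore
\[
\dim\mathcal Y+n-c\leq(\dim\mathcal Y-m)+\dim\mathcal W-(n-u),
\]
that is, $\dim\mathcal W\geq2n-c-u+m$. If $u>0$, then $m\geq1$ by Step 2, and
Lemma \ref{lem:excess} contradicts Step 5. So $W=X$.

Hence, for general $z\in B$, we can choose $\Gamma$ in Step 3 so that
\begin{equation}\label{eq:meet}
\gamma(\Gamma)\cap X^\circ\cap T_x\neq\emptyset\quad\text{for general }x\in X.
\end{equation}

Map $\HH$ to $I_2$ by taking $q=x_3$, and pull $f$ back to
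$\Gamma\times_X\HH$. There it is a section of $x_3^*\OO_X(2)$. For general $x$,
take $y\in\Gamma$ with $\gamma(y)\in X^\circ\cap T_x$. We have
$\gamma(y)\neq x$, since $p<n$. By Lemma \ref{lem:irr} the point
\[
\bigl(y,(\langle\gamma(y),x\rangle;\gamma(y),x,x)\bigr)
\]
belongs to $\Gamma\times_X\HH$. The section $f$ vanishes at it, because
$q=x_2$. Some irreducible component $Z$ of $\Gamma\times_X\HH$ contains such
points for a dense set of $x$. By $(\ast)$, applied to $x_3\colon Z\to X$, the
section $f$ vanishes on all of $Z$.

By flatness over $X^\circ$, the component $Z$ dominates $\Gamma$, and its fibre
over a general $y$ contains a component $F$ of the fibre of $\HH$ over
$\gamma(y)$. Put $\mu_1=\omega(y)\neq0$. By \eqref{eq:f}, all the lines of $F$
lie in the hyperplane $\mu_1$.

Take a free point $\xi\in F$ with reduced $D$. By Lemma \ref{lem:first}(iii) and
its proof, $F$ is smooth at $\xi$, and its tangent vectors are the
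$\zeta=(t-t_1)w$ with $w\in(\hat T_{x_2}+\hat L)\cap(\hat T_{x_3}+\hat L)$. The
form $\mu_1$ vanishes on all these $w$. So
\[
\mu_1+\mu_2+\mu_3=0,\qquad\mu_i\in(\hat T_{x_i}+\hat L)^\perp.
\]
The polynomial $\sum_i\mu_iD(t)/(t-t_i)$ then has degree at most one, and it is
a non-zero element of $R(\xi)$. This contradicts the freeness of $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The diagonal $x_1=x_2$ is a smooth ample divisor in the irreducible variety
$M_3(Q)$, of dimension $p\geq2$. It is therefore irreducible. In it the small
diagonal is again a smooth ample divisor, so it is irreducible if $p\geq3$, that
is, if $n>2c$. The two families are the images of these diagonals in
$\p^{r-1}$.
\end{proof}

\section{Final remarks}

The bound of Theorem \ref{thm:main} is exactly the inequality $p\geq c$, which
makes $\gamma(\Gamma)$ meet every tangent space in Step 6. When $n=3(c-1)$, as
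for the Palatini scroll, this variety has dimension $c-1$ and a general tangent
space can miss it.

We have not proved Conjecture \ref{conj} for $k\geq4$. Lemmas
\ref{lem:first}(i), (ii) and \ref{lem:branch} hold for every $k$, but the
elements of $R(\xi)$ have degree $k-2$. Interpolating them requires
$(k-1)$-secant lines in place of secant lines. Already Step 4 would then need a
larger dimension than the conjecture allows.

\end{document}
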